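\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\be{\mathbf{e}}
\def\bff{\mathbf{f}}
\def\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

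\title{Slope filtrations over affinoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Kedlaya's slope filtration theorem to the Robba ring with coefficients in a reduced affinoid algebra over any complete nonarchimedean field, with Frobenius acting trivially on the coefficients. A family of $\phi$-modules whose classical fibres are semistable is pure locally for the \'etale topology. A family whose classical fibres all have the same slope polygon has a global slope filtration. The \'etale topology cannot be replaced by the analytic topology. For an arbitrary family, we show that the semistable locus is admissible open, and we describe the variation of the polygon on the Berkovich spectrum. The proofs rest on a construction of bounded sections with uniform estimates.
\end{abstract}

\section*{Introduction}

The slope filtration theorem \cite[Theorem~1.7.1]{Ked08} says that a semistable $\phi$-module over the Robba ring of a discretely valued field is pure. Every $\phi$-module is therefore filtered by pure ones of increasing slopes. Here we prove both statements with the field replaced by a reduced affinoid algebra (Theorem~\ref{T:main}).

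\subsection{Context}

Kedlaya allowed a general action on coefficients in \cite{Ked08} in order to prepare for a theory of $\phi$-modules in families. The families attached by Berger and Colmez \cite{BC} to families of Galois representations are \emph{arithmetic}: Frobenius does not move the base. These are the families studied here. For \emph{geometric} families, where it acts on a perfect base by the $p$-th power map, there is the theory of Kedlaya and Liu \cite{KL15}.

The closest earlier work is that of Liu \cite{Liu}, for reduced affinoids over $\QQ_p$. His results hold on a small neighbourhood of a classical point. There the polygon is semicontinuous, and purity of the fibre spreads out (see also \cite[Theorem~7.4]{KL10}). On the part of the neighbourhood where the polygon does not change, he obtains a slope filtration after base change to an extended Robba ring. Such neighbourhoods need not form an admissible covering. As Liu explains, to go further one needs a slope theory at nonclassical points, whose fields need not be discretely valued.

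Hellmann \cite{Hel13,Hel16} showed that the locus where a family has an \'etale lattice is open in the associated adic space. He also found an obstacle to a slope filtration theorem in families: there is a family which is \'etale at every classical point but does not admit \'etale lattices on any open covering \cite{Hel16}.

\subsection{About the results}

We show that this obstacle disappears in the \'etale topology. Let $M$ be a $\phi$-module over the Robba ring of a reduced affinoid space $X$, over a complete field of any characteristic with any nontrivial real valuation. We prove the following.
\begin{itemize}
\item The classical fibres of $M$ are semistable if and only if, on an \'etale cover of $X$, Frobenius acts on some basis by a scalar times an invertible integral matrix.
\item If the classical fibres have the same polygon, then $M$ has a slope filtration on all of $X$, over the Robba ring itself. We also give a necessary and sufficient condition for such a filtration when the slopes vary.
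\item For any $M$, the semistable locus is admissible open, and each ordinate of the polygon is the fibrewise minimum of the valuation of a unit on an affinoid over $X$, up to a constant factor.
\end{itemize}
Neither the \'etale cover in the first statement nor reducedness in the second can be omitted.

Along the way we prove that over any complete field, with any isometric action on coefficients, a semistable $\phi$-module becomes pure over an extension field (compare \cite[Question~1.2.23]{Liu}). This implies Kedlaya's theorem, which we do not use. For families we need more, namely lattices whose complexity is bounded independently of the fibre. We get these from a uniform version of the theorem for fields, whose hypothesis is semistability for a valuation of higher rank on an ultraproduct.

Several of the tools are adapted from elsewhere. Building lattices from growth estimates, without a Dieudonn\'e--Manin classification, is in the spirit of Genestier and Lafforgue \cite{GL}. Lemma~\ref{L:beurling} is an ultrametric form of the wandering subspace proof of Beurling's theorem \cite{Hal}. Lemma~\ref{L:perturb} is a variant of \cite[Lemma~6.1.1]{Ked05}, relatives of which underlie the spreading-out results quoted above. The treatment of submodules follows the pattern of Shatz \cite{Sha}, with Hadamard's graph transform supplying a substitute for the Quot scheme.

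\subsection{Structure of the paper}

Section~\ref{S:statement} contains the definitions, the main theorems, and the examples showing that they are sharp. Section~\ref{S:fields} constructs lattices over fields, with uniform bounds. Section~\ref{S:families} parametrizes submodules by affinoids and deduces the main theorems. Each of the last two sections opens with an overview. Section~\ref{S:fields} does not depend on Section~\ref{S:families}.

\section{Statement of the theorem}\label{S:statement}

\subsection{Robba rings with coefficients}

\begin{defn}
Let $K$ be a field complete for a nontrivial nonarchimedean absolute value. A \emph{coefficient ring} $A$ is either a complete extension field of $K$, or a reduced $K$-affinoid algebra with its supremum norm. For an interval $I\subset(0,\infty)$, let $\calR_A^I$ be the ring of series $f=\sum_{i\in\mathbb{Z}} a_it^i$ over $A$ converging on $|t|=e^{-s}$ for all $s\in I$. We call $|t|=e^{-s}$ the \emph{circle $s$}. Put
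\[
|f|_s=\sup_i|a_i|e^{-si},\qquad |f|_I=\sup_{s\in I}|f|_s,
\]
and use the maximum over entries for matrices. The function $\log|f|_s$ is convex. The \emph{Robba ring} is $\calR_A=\bigcup_r\calR_A^{(0,r]}$. On it we have $|f|_0=\lim_{s\to0}|f|_s\in[0,\infty]$, and $\calR_A^{\inte}$ is the subring where $|f|_0\le1$. When working over affinoids we take the endpoints of intervals in $\QQ\log|K^*|$.
\end{defn}

Over a field, and for $I$ closed, $\calR^I$ is a principal ideal domain. Each unit $b$ has a \emph{dominant monomial} $ct^\kappa$, characterized by $|b/(ct^\kappa)-1|_I<1$. We write $\lc(b)=c$. Over a spherically complete field, line bundles on annuli are trivial \cite{Laz}.

\begin{defn}
Fix an integer $q>1$ and $u\in\calR_K$ with $|u-t^q|_0<1$. Put
\[
\phi\Big(\sum a_it^i\Big)=\sum\phi(a_i)u^i.
\]
In statements about fields, $\phi$ may act on the coefficients by any isometric endomorphism, and field extensions are understood to be equivariant. In statements about affinoids, $\phi$ acts trivially on all coefficients.

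Choose $r_0>0$ with $|u/t^q-1|_s<1$ for $0\le s\le r_0$. For closed $I\subset(0,r_0]$, the map $\phi$ sends $\calR^I$ to $\calR^{I/q}$, and $|\phi(f)|_{s/q}=|f|_s$. If $\phi$ is bijective on coefficients, then every $f\in\calR^{I/q^l}$ has a unique expansion
\begin{equation}\label{E:expand}
f=\sum_{0\le b<q^l}t^b\phi^l(f_b)\quad(f_b\in\calR^I),\qquad
|f|_{s/q^l}=\max_b e^{-bs/q^l}|f_b|_s .
\end{equation}
This is clear for $u=t^q$, and follows in general by successive approximation. For $l=1$ we put $\psi(f)=f_0$.
\end{defn}

\subsection{$\phi$-modules and frames}

\begin{defn}
A \emph{$\phi$-module} over $A$ is a vector bundle $M$ of constant rank $n$ on the annulus $0<s\le r$ over $A$, with an isomorphism $\phi^*M\cong M$ on $0<s\le r/q$. Here $r\le r_0$ may be decreased at will. A \emph{submodule} is a $\phi$-stable subbundle, so its quotient is again a $\phi$-module.
\end{defn}

A finite projective $\calR_A$-module $M$ with $\phi^*M\cong M$ defines a $\phi$-module. Its submodules are direct summands by Kiehl's Theorem~B, hence are again finite projective over $\calR_A$.

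A matrix $G\in\GL_n(\calR^{[\sigma,\sigma]})$ defines a $\phi$-module with a basis $\be$ on $I=[\sigma,q\sigma]$ such that $\phi(\be)=\be G$ on the circle $\sigma$: glue the trivial bundles on the intervals $I/q^j$ by the matrices $\phi^j(G)$. In the same way, morphisms and submodules can be specified on $I$, subject to compatibility on the circle $\sigma$.

\begin{defn}
Put $s_j=r/q^j$ and $I_j=[s_{j+1},s_j]$. A \emph{frame} of $M$ is a choice of $r$ and of a basis $\be$ on $[s_3,s_0]$. Write $\phi(\be)=\be B$ on $[s_3,s_1]$, and let $\beta$ be the larger of the norms of $B$ and $B^{-1}$ on that interval. For a section $m$, let $m[j]$ be its coordinate vector in the basis $\phi^j(\be)$ on $[s_{j+3},s_j]$. Thus
\begin{equation}\label{E:transition}
m[j]=\phi^j(B)\,m[j+1].
\end{equation}
Put $|m|_s=|m[j]|_s$ for $s_{j+1}<s\le s_j$, so that $|\phi(m)|_{s/q}=|m|_s$. We say that $m$ has \emph{growth at most $\lambda$} if $|m[j]|_{I_j}=O(e^{\lambda j})$, and is \emph{bounded} if this holds with $\lambda=0$.
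\end{defn}

Replacing $(r,\be)$ by $(s_a,\phi^a(\be))$ changes neither $\beta$ nor the norms. Any other change of frame changes the norms by bounded factors. Likewise, the norms from a frame of a submodule agree up to bounded factors with those induced from $M$.

For $X=\Sp A$, let $|X|$ be the Berkovich spectrum, and let $M_x$ be the fibre over the completed residue field $\calH(x)$. Frames exist over fields. A frame of $M_x$ can be approximated by sections on an affinoid neighbourhood of $x$, and these form a frame on a smaller neighbourhood. Hence $M$ has frames on a finite affinoid covering of $X$.

\subsection{Degrees and stability}

In this subsection the coefficient ring is a field.

\begin{defn}
Put $c(M)=\lc(\det B)$. Changing the frame multiplies it by an element of the form $(1+\eta)\phi(a)/a$ with $|\eta|<1$. The \emph{degree} and \emph{slope} are $\deg M=-\log|c(M)|$ and $\mu(M)=\deg(M)/n$. We call $M$ \emph{semistable} if $\mu(N)\ge\mu(M)$ for all nonzero submodules $N$. The signs are those of \cite{Ked08}.
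\end{defn}

\begin{lemma}\label{L:convex}
Let $b$ be a unit on the circle $s_1$ with dominant monomial $ct^\kappa$, and put $d=-\log|c|$. Let $w_j\in\calR^{I_j}$ be nonzero, for $j$ in an interval of integers. Suppose that consecutive terms satisfy
\[
|w_j-\phi^j(b)w_{j+1}|_{s_{j+1}}<|w_j|_{s_{j+1}}.
\]
Then the formulas
\begin{equation}\label{E:g}
g(s)=\log|w_j|_s-jd-\kappa s\frac{q^j-1}{q-1}\qquad(s\in I_j)
\end{equation}
define a convex function. The last term is at most $|\kappa|r$ in absolute value.
\end{lemma}
\begin{proof}
On the circle $s_{j+1}$, the series $w_j$ and $\phi^j(c)t^{\kappa q^j}w_{j+1}$ differ by a series of smaller norm. So they have the same norm, attained at the same exponents. The first fact shows that $g$ is well defined at $s_{j+1}$. The second shows that its left derivative there is at most its right derivative.
\end{proof}

The lemma applies to $w_j=w[j]$ for a nonzero section $w$ of a framed module of rank 1. In that case $g$ differs from $\log|w[j]|_s$ by an affine function on $[s_{j+3},s_j]$, so its breaks correspond to the zeros of $w$.

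\begin{cor}\label{C:growth}
\begin{enumerate}
\item[(a)] If $M$ has a nonzero section of growth at most $\lambda$, then it has a nonzero submodule of slope at most $\lambda$.
\item[(b)] If $M'\to M$ is an injective morphism of $\phi$-modules of the same rank, then $\deg M'\ge\deg M$. Equality holds only for an isomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
A convex function is bounded below near $0$. So a nonzero section $w$ of a module of rank 1 and degree $d$ satisfies $\log|w[j]|_{I_j}\ge jd-O(1)$.

For (a), let $m$ be the section, and let $k$ be maximal with $w=m\wedge\phi(m)\wedge\dots\wedge\phi^{k-1}(m)\ne0$. The saturated span of these $k$ sections is a submodule $N$. The section $w$ of $\det N$ has growth at most $k\lambda$, so $\deg N\le k\lambda$.

For (b), the determinant is a nonzero $\phi$-invariant section $w$ of a module of rank 1 and degree $d=\deg M-\deg M'$. It is bounded, so $d\le0$. If $d=0$, the convex function $g(s)-\kappa s/(q-1)$ is invariant under $s\mapsto s/q$. It is then constant, and $w$ has no zeros.
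\end{proof}

\begin{prop}
Every $\phi$-module has a unique Harder--Narasimhan (HN) filtration, that is, a filtration with semistable quotients of strictly increasing slopes.
\end{prop}
\begin{proof}
This is formal from Corollary~\ref{C:growth}(b); compare \cite{And}. We recall why real degrees cause no difficulty. Slopes of submodules are bounded below, by induction on the rank. Let $\lambda$ be their infimum, and put $\delta(N)=\deg N-\lambda\rank N\ge0$. The saturated sum satisfies $\delta(N+N')\le\delta(N)+\delta(N')$. Take the largest rank on which $\inf\delta=0$. Two submodules of that rank with sufficiently small $\delta$ must coincide. This gives a largest submodule of slope $\lambda$, and we repeat with the quotient.
\end{proof}

The \emph{polygon} of $M$ joins the points $(\rank N,\deg N)$ for the steps $N$ of this filtration. Write $P_k(M)$ for its ordinate at $k$, and call the ranks of the steps its \emph{vertices}. We use the usual formal consequences. Every submodule of rank $k$ has degree at least $P_k(M)$. If $k$ is a vertex, equality holds only for the step $N$ of rank $k$, and $\Hom(N,M/N)=0$.

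\subsection{The slope filtration theorem in families}

\begin{defn}
A \emph{pure basis} of $M$ is a basis $\bff$ on some annulus $0<s\le r$ such that
\[
\phi(\bff)=\bff\,cF,\qquad c\in A^*,\quad F\in\GL_n(\calR_A^{\inte}).
\]
It is an \emph{\'etale basis} if one can take $c=1$. A $\phi$-module on an affinoid $X$ is \emph{locally pure} if it has a pure basis after pullback along a surjective \'etale morphism of affinoids $X'\to X$.
\end{defn}

\begin{theorem}[Slope filtration theorem in families]\label{T:main}
Let $M$ be a $\phi$-module on a reduced $K$-affinoid space $X$.
\begin{enumerate}
\item[(a)] The following are equivalent: $M_x$ is semistable for all classical $x$; $M_x$ is semistable for all $x\in|X|$; $M$ is locally pure.
\item[(b)] Suppose that the classical fibres all have the same polygon. Then $M$ has a unique filtration $0=M_0\subset\dots\subset M_l=M$ by submodules whose successive quotients are locally pure, of constant and strictly increasing slopes.
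\item[(c)] More generally, $M$ has a filtration inducing the HN filtration on every fibre if and only if the polygon of $M_x$ is continuous on $|X|$ and its set of vertices is independent of $x$. This filtration is unique, and its quotients are locally pure.
\item[(d)] For any $M$, the classical points with semistable fibre form an admissible open subset of $X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:variation}
Let $M$ be a $\phi$-module of rank $n$ on a reduced affinoid $X$, and let $0\le k\le n$. There are a morphism of affinoids $f:Y\to X$ and a unit $c$ on $Y$ such that
\[
n!\,P_k(M_x)=\min\{-\log|c(y)|:\ y\in|Y|,\ f(y)=x\}\qquad(x\in|X|).
\]
In particular, $P_k(M_x)$ is lower semicontinuous on $|X|$ and attains its minimum at a classical point.
\end{theorem}

Theorem~\ref{T:variation} is proved in Subsection~\ref{SS:variation}. We indicate now how the main theorem is assembled.

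\begin{proof}[Proof of Theorem~\ref{T:main}]
The fibres of a locally pure module are semistable by Theorem~\ref{T:field}. The rest of (a) is proved in Subsection~\ref{SS:lattices}, as is (d).

In (c), the condition is necessary because the degree of a $\phi$-module on $X$ is locally the valuation of a unit. Conversely, Proposition~\ref{P:step} constructs each step of the filtration. Since $X$ is reduced, inclusions and equalities of subbundles can be checked on fibres. So the steps are nested and unique. The quotients are locally pure by (a).

For (b), let $p_k$ be the common value of $P_k$ at the classical points. Theorem~\ref{T:variation} gives $P_k\ge p_k$ on $|X|$. It also shows that the set where $P_k\le p_k$ is closed, and this set contains the dense set of classical points. So the polygon is constant on $|X|$, and (c) applies.
\end{proof}

\begin{remark}
For $(\phi,\Gamma)$-modules over a finite extension of $\QQ_p$, the coefficient ring has the form $A=S\otimes_{\QQ_p}K$, with $K$ unramified of finite degree $d$ and $\phi$ acting on $K$ by Frobenius. The theorems then apply to $\phi^d$, which is $A$-linear. Pullback by $\phi$ preserves degrees and cyclically permutes the fibres above each point of $\Sp S$. These fibres therefore have the same polygon, and the resulting filtrations are $\phi$-stable.
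\end{remark}

\subsection{Sharpness}

Here $K$ is discretely valued, with uniformizer $\pi$ and residue field $\mathbf{k}$, and $u=t^q$. The following is a simple instance of the phenomenon discovered in \cite{Hel16}.

\begin{example}\label{X:sharp}
Let $X$ be the disc $|\tau|\le|\pi|^{-1}$, and let $\phi$ act on a basis of $M$ by
\[
B=\begin{pmatrix}\tau+\pi/t&-1\\1&0\end{pmatrix}.
\]
We claim that every classical fibre is semistable of degree 0, but that $M$ does not have pure bases on any finite covering of $X$ by affinoid subdomains.

A submodule of rank 1 of a classical fibre extends to the punctured open unit disc, by Lemma~\ref{L:extend} below. For a generator $v$ we have $B\phi(v)=\alpha v$ with $\alpha$ a unit. Thus $|v|_{qs}\le e^{O(s)}|v|_s$ as $s\to\infty$, so $v$ is meromorphic at $t=0$. The Laurent series $h=v_2/v_1=\phi(v_1)/(\alpha v_1)$ satisfies
\[
\tau+\pi/t-\phi(h)=1/h.
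\]
Comparing orders in $t$ shows that $1/h$ begins with $\pi/t$. Hence $\lc(\alpha)=\pi$, and the submodule has positive degree.

Suppose that there is a covering with pure bases. One member contains the adic point given by the Gauss valuation for $|\tau|=1$ followed by the valuation at $\infty$ on $\mathbf{k}(\tau)$. Let $H$ be the completed residue field of the Gauss point. As the degree is 0, we obtain an \'etale basis of $M_H$ whose Frobenius matrix has a reduction $\overline F$ with all coefficients regular at $\tau=\infty$.

By \cite[Proposition~1.5.5]{Ked08}, the lattice spanned by this basis is commensurable with the standard one. The reduction of the standard lattice is irreducible over $\mathbf{k}(\tau)((t))$. Indeed, a solution of $\tau-\phi(h)=1/h$ would have order 0, and its constant term would be a root of $T^2-\tau T+1$. So the two lattices are proportional, and their reductions are isomorphic.

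Over $\mathbf{k}((1/\tau))$, that polynomial has a root $\gamma$ with a pole. We get a nonzero vector $v$ over $\mathbf{k}((1/\tau))((t))$ with $v=\gamma^{-1}\overline F\phi(v)$. For large $\nu$, the coefficients of the right side up to $t^\nu$ involve only those of $v$ up to $t^\nu$. Comparing their least valuations at $\tau=\infty$ gives a contradiction.
\end{example}

\begin{remark}
By Theorem~\ref{T:main}, this family has an \'etale basis on an \'etale cover. So the existence of lattices locally in the analytic topology does not descend along \'etale covers. This conflicts with the base change property of the \'etale locus in \cite[Proposition~6.14]{Hel13}, as quoted in \cite[\S4.1]{Hel16}. We do not use that property.
\end{remark}

\begin{example}
Part (b) of Theorem~\ref{T:main} fails over $K[\epsilon]/(\epsilon^2)$ for the matrix $\left(\begin{smallmatrix}1&0\\ \epsilon/t&\pi\end{smallmatrix}\right)$. A lift of the first step would give $h\in\calR_K$ with $h=t^{-1}+\pi\phi(h)$. The coefficient of $t^{-q^j}$ in $h$ would be $\pi^j$ for all $j$, which is impossible.
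\end{example}

\section{Lattices over fields}\label{S:fields}

\subsection{Overview}

\begin{defn}
A coefficient field is \emph{large} if it is spherically complete, its absolute value takes all positive real values, and $\phi$ is bijective on it.
\end{defn}

\begin{theorem}\label{T:field}
Over any complete field, the HN filtration commutes with field extension. A $\phi$-module is semistable if and only if it has a pure basis over some extension. It then has one over every large extension.
\end{theorem}

This will follow from a uniform statement, for which we need a measure of complexity and a notion of limit.

\begin{defn}
Let $a$ be a positive integer. A framed $\phi$-module over a field is \emph{\'etale of level $a$} if it has an \'etale basis on $(0,s_a]$ whose coordinate matrices $U[j]$ satisfy $|U[j]^{\pm1}|_{I_j}\le a$ for all $j\ge a$.
\end{defn}

\begin{defn}\label{D:limit}
Let $K_i$ be complete extensions of $K$, indexed by a set with an ultrafilter, which may be principal. Limits and the phrase ``almost all $i$'' refer to this ultrafilter. The \emph{ultraproduct} $L$ is the ring of bounded families $(a_i)$ modulo those with $\lim|a_i|=0$. It is a complete valued field. The classes of families with $|a_i|\le1$ form a valuation ring $L^+$, which contains every element of absolute value less than 1. For a nonzero class, membership in $L^+$ can be tested on any representative, at almost all $i$.

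For closed $I$, we say that $f_i\in\calR^I_{K_i}$ \emph{converges} to $f\in\calR_L^I$ if the following holds. For each $\eps>0$ there are Laurent polynomials $g_i$, with a common finite support and bounded coefficients, such that $|f_i-g_i|_I<\eps$ for almost all $i$ and $|f-(g_i)|_I<\eps$. Framed modules $M_i$ \emph{converge} to $M$ if they have the same $r$ and $n$, and $B_i\to B$ on $[s_3,s_1]$.
\end{defn}

Every element of $\calR_L^I$ is a limit. Limits respect sums, products, norms and $\phi$. If the limit is a unit, then almost all $f_i$ are units, and their inverses and dominant monomials converge. A family bounded on $I$ converges on each closed interval in the interior of $I$, because its tails are uniformly small there.

Every coefficient field has a large extension. First complete the direct limit along $\phi$. Then adjoin a $\phi$-fixed variable with a Gauss norm making the value group dense. Finally take a nonprincipal ultrapower indexed by the positive integers.

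\begin{defn}
A $\phi$-module $M$ over $L$ is \emph{$L^+$-semistable} if $c(M)$ is a unit of $L^+$ and $c(N)\in L^+$ for every submodule $N$. This is independent of frames, since the factors $(1+\eta)\phi(a)/a$ are units of $L^+$.
\end{defn}

\begin{theorem}\label{T:uniform}
Let $M_i$ be framed $\phi$-modules over large fields $K_i$, converging to an $L^+$-semistable module $M$. Then there is an integer $a$ such that almost all $M_i$ are \'etale of level $a$.
\end{theorem}

The proof rests on two propositions. In both, $M$ is a nonzero framed $\phi$-module of degree 0 over a large field. We write $\lesssim$, $\asymp$ and $O(1)$ for estimates whose constants depend only on $q,n,r$, an upper bound for $\beta$, and the constant $C$ if one is given.

\begin{prop}\label{P:section}
There is a section $m$ on $(0,r)$ with $|m|_s\lesssim1$ for all $s$, and $|m|_{s_1}\gtrsim1$.
\end{prop}

\begin{prop}\label{P:lattice}
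Let $m^1,\dots,m^n$ be sections on $(0,r]$. Suppose that $|m^k|_s\le C$ and $|m^1\wedge\dots\wedge m^n|_s\ge C^{-1}$ for all $k$ and $s$. Then $M$ is \'etale of level $O(1)$.
\end{prop}

Semistability is not needed for the first proposition. Its role will be to ensure that the bounded sections span a submodule of degree exactly 0.

\subsection{Orthonormal bases on a disc}

In this subsection and the next we assume that $K$ is large.

By the Hahn--Banach theorem \cite[\S9]{Sch}, there is a linear functional $\LIM$ on bounded sequences in $K$ which extends the usual limit and satisfies $|\LIM a_l|\le\limsup|a_l|$. Apply it to the coefficients of a sequence of functions which is bounded on closed subintervals of an open interval. The result is analytic there, and $|\LIM f_l|_s\le\limsup|f_l|_s$. Since the tails are uniformly small, $\LIM$ commutes with multiplication by a fixed function and with continuous linear functionals. It therefore makes sense for locally bounded sequences of sections of a vector bundle on an open disc or annulus.

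\begin{lemma}\label{L:beurling}
Let $\calE$ be a vector bundle of rank $n$ on an open disc $D$ about $0$. Write $|h|$ for the supremum norm on $\calO(D)$. Let $\|\cdot\|:\calE(D)\to[0,\infty]$ be a supremum of absolute values of continuous linear functionals. Suppose that:
\begin{enumerate}
\item[(i)] $\|hm\|=|h|\,\|m\|$ for every nonzero bounded $h$;
\item[(ii)] the unit ball of $\|\cdot\|$ is bounded in the Fr\'echet space $\calE(D)$;
\item[(iii)] the sections of finite norm span the generic fibre.
\end{enumerate}
Then $\calE$ has a basis $f_1,\dots,f_n$ with $\|\sum h_kf_k\|=\max|h_k|$ for all $h_k\in\calO(D)$.
\end{lemma}
\begin{proof}
Rescale $t$ so that $D$ has radius 1. Let $H$ be the space of sections of finite norm. By (i), $H/tH$ embeds in the fibre at 0. Each class in it has a representative of least norm: apply $\LIM$ to a minimizing sequence, which is allowed by (ii). The quotient seminorm is thus a norm. As $K$ is large, it has an orthonormal basis. Lift this basis to sections $f_1,\dots,f_{n'}$ of norm 1, where $n'\le n$.

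Any $m\in H$ can be written $\sum a_kf_k+tm'$ with $|a_k|\le\|m\|$ and $\|m'\|\le\|m\|$. Iterating and using (ii), we get $m=\sum h_kf_k$ with $|h_k|\le\|m\|$. By (iii), $n'=n$, so the $h_k$ are unique. Together with (i), this proves the formula for the norm.

Suppose that $f_1\wedge\dots\wedge f_n$ vanishes at a classical point with minimal polynomial $Q$. Then some $\sum h_kf_k$ is divisible by $Q$, where the $h_k$ are polynomials not all divisible by $Q$. The quotient has finite norm, so each $h_k/Q$ is analytic on $D$. This is a contradiction.
\end{proof}

\subsection{Bounded sections}

\begin{proof}[Proof of Proposition~\ref{P:section}]
Extend $M$ to a bundle $\calE$ on the open unit disc by using the frame as a basis for $s\ge r$. Its sections are those $m$ for which $m[0]$ is a power series.

We first prove a maximum principle. For a nonzero section of $\calE$ on a disc, put $\Delta(s)=\log|m|_s-\log|m|_{s/q}$. Any interval $[s/q,qs]\subset(0,r]$ lies in some $[s_{j+3},s_j]$, on which $\log|m|$ is within $O(1)$ of a convex function. Hence $\Delta(s)\le\Delta(qs)/q+O(1)$. For $s_1<s\le s_0$ we have $\Delta(s)\le O(1)$, because $m[0]$ is a power series. By induction,
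\begin{equation}\label{E:max}
|m|_s\lesssim|m|_{s/q}
\end{equation}
whenever both sides are defined.

Fix a large integer $J$. On the disc $s>s_J$ put
\[
\|m\|=|m[J-1]|_{s_J}=\lim_{s\downarrow s_J}|m|_s .
\]
Lemma~\ref{L:beurling} applies. Condition (ii) follows from \eqref{E:max} and convexity, and (iii) holds because $\calE$ is free on the closed disc. Let $f_1,\dots,f_n$ be the resulting basis, and let $w$ be its wedge product.

The matrix with columns $f_k[J-1]$ preserves $|\cdot|_{s_J}$ on vectors of bounded power series. After multiplying by powers of $t$ and passing to limits, it does so on vectors of bounded Laurent series, hence also over their fraction field. Therefore $|w[J-1]|_{s_J}=1$. Since $w$ has no zeros, the function $g$ of \eqref{E:g} is affine. It is constant on $I_0$, because $w[0]$ is a power series without zeros. Moreover $d=0$ and $\kappa=O(1)$. It follows that $|w|_s\asymp1$ on $(s_J,r]$. Put $G_j=\log\max_k|f_k|_{s_j}$. We have shown that, for some $C_1=O(1)$,
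\[
-C_1\le G_j\le C_1(J-j)\qquad(1\le j<J).
\]

Given $l\ge3$, choose $j$ in this range maximizing $G_j-j/l$. Comparison with the index 1 gives $j/l\le C_1(J-j)+C_1+1$. So $J-j>l$ if $J$ is large enough in terms of $l$. Then $G_{j+i}\le G_j+1$ for $0\le i\le l$. Take $f_k$ attaining $G_j$. By convexity and \eqref{E:max},
\[
|f_k|_s\lesssim|f_k|_{s_j}\qquad(s_{j+l}\le s\le s_{j-1}).
\]
Expand $f_k=\sum_bt^b\phi^{j-1}(m_b)$ on this interval, using \eqref{E:expand}. The weights in that formula lie between $e^{-r}$ and 1. So one of the $m_b$, suitably scaled, is a section $m^{(l)}$ on $[s_{l+1},s_0]$ with $|m^{(l)}|_s\lesssim1$ and $|m^{(l)}|_{s_1}=1$.

The bounds at $s_0$ and $s_2$ show that some Laurent coefficient of $m^{(l)}[0]$, of index $O(1)$, has absolute value $\asymp1$. Pass to a subsequence on which the same coefficient works, and scale it to be 1. Then $\LIM m^{(l)}$ is the required section.
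\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lattice}]
Choose a generator $\delta$ of $\det M$ on $(0,r]$. Its function $g$ is affine with integral slope. After multiplying $\delta$ by a monomial we have $g=0$, and so $|\delta|_s\asymp1$. Write $m^1\wedge\dots\wedge m^n=w\delta$; then $|w|_s\asymp1$. For any section $m$, define a vector $\theta(m)$ by
\[
wm=\sum_k\theta_k(m)m^k .
\]
By Cramer's rule, $\theta(m)$ is analytic and $|\theta(m)|_s\asymp|m|_s$. Put
\[
\|m\|=\sup_{l\ge0}|\theta(\phi^l(m))|_0 .
\]
Then $\|\phi(m)\|\le\|m\|$. Since $\limsup_{s\to0}|m|_s$ is $\phi$-invariant, we also have $\|m\|\asymp|\theta(m)|_0$.

Choose a circle $\rho\in[s_2,s_1]$ on which $w$ has no zeros. There $\theta$ trivializes $M$. Use it to extend $M$ from $(0,\rho]$ to a bundle $\calE$ on the open unit disc, whose sections are those $m$ for which $\theta(m)$ is a power series. We check the hypotheses of Lemma~\ref{L:beurling}. The functionals are the Laurent coefficients of the $\theta_k(\phi^l(m))$, composed with $\phi^{-l}$. Conditions (i) and (ii) are clear. For (iii), factor $w=t^\kappa w^-w^+$ on the circle $\rho$, where $w^+$ is a power series and $w^--1$ has only negative powers and norm less than 1. Then $z=t^\kappa w^-$ is a unit on $(0,\rho]$, and the $m^k/z$ are sections of $\calE$ of finite norm. Convexity of $\log|w|_s$ gives $\kappa=O(1)$, so $|z|_s\asymp1$.

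Let $\bff=(f_1,\dots,f_n)$ be the resulting basis. The formula $\|\sum h_kf_k\|=\max|h_k|_0$ extends to all $h_k\in\calR_K$, because negative tails tend to 0 under $|\cdot|_0$. So the matrix $F$ of $\phi$ on $\bff$ is integral. Its determinant is a unit whose dominant coefficient has absolute value 1, as $\deg M=0$. Hence $F\in\GL_n(\calR^{\inte})$.

Finally, $|f_k|_s\asymp|\theta(f_k)|_s\le|\theta(f_k)|_0\le1$. The coordinates of $m^k/z$ in the basis $\bff$ are power series of norm $\lesssim1$, so $|f_1\wedge\dots\wedge f_n|_s\gtrsim1$. These estimates bound the level.
\end{proof}

\subsection{Perturbing an \'etale basis}

\begin{lemma}\label{L:perturb}
Let $q\sigma\le r_0$ and $C\ge1$. There is $\eps_0=\eps_0(q,\sigma,C)>0$ with the following property, over any coefficient ring. Let $F\in\GL_n(\calR^{(0,\sigma]})$ satisfy $|F^{\pm1}|_0\le1$ and $|F^{\pm1}|_\sigma\le C$. Let $M$ have a basis $\be$ on $[\sigma,q\sigma]$, with $\phi(\be)=\be G$ on the circle $\sigma$ and $|G-F|_\sigma\le\eps_0$. Then $M$ has an \'etale basis on $(0,q\sigma]$ which equals $\be V$ on $[\sigma,q\sigma]$, where $|V-1|_{[\sigma,q\sigma]}<1$. Its Frobenius matrix $F'$ satisfies $|(F')^{\pm1}|_\sigma\le C$.
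\end{lemma}
\begin{proof}
Choose $\nu\ge1$ with $C^2e^{-\nu(q-1)\sigma}\le1/2$. Put $\eta=e^{-\nu\sigma}/2$ and $\eps_0=\eta/C$. For a matrix $H$ on the circle $\sigma$, write $H=H_++H_-$, where $H_+$ contains the terms of degree at least $\nu$. Then $|\phi(H_+)|_\sigma\le e^{-\nu(q-1)\sigma}|H|_\sigma$. So
\[
H\longmapsto GF^{-1}-1+G\phi(H_+)F^{-1}-H_+H_-
\]
is a contraction of the ball $|H|_\sigma\le\eta$. For its fixed point, put $V=1+H_+$ and $F'=(1+H_-)F$. Then $G\phi(V)=VF'$, and $|H_-|_s\le1/2$ for $0\le s\le\sigma$. The rule $\phi(\bff)=\bff F'$ extends $\bff=\be V$ to $(0,q\sigma]$.
\end{proof}

\begin{lemma}\label{L:level}
Let a framed module over a field have an \'etale basis on $(0,s_a]$, with Frobenius matrix $F$. If $|U[a]^{\pm1}|_{I_a}\le C$ and $|F^{\pm1}|_{s_{a+1}}\le C$, then $|U[j]^{\pm1}|_{I_j}\le C^3$ for all $j\ge a$.
\end{lemma}
\begin{proof}
We have $U[j+1]=\phi(U[j])F^{-1}$. By convexity, $|F^{\pm1}|_{I_{j+1}}\le C^{q^{a-j}}$. Multiply these bounds.
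\end{proof}

\subsection{Proof of the uniform theorem}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
We use induction on $n$. We may assume that all $M_i$ have degree 0, with a common bound for $\beta$. We are free to replace $r$ by a fixed $s_a$. We may also change the frames by a convergent family of matrices with invertible limit, since this changes the norms by uniformly bounded factors.

\emph{The span of the bounded sections.} Call a family of sections of the $M_i$ \emph{uniformly bounded} if they are defined on a common annulus and their norms are bounded independently of $i$ and $s$. Such a family converges to a section of $M$. Let $W$ be the saturated span of all these limits, and let $k$ be its rank. It is a submodule, because $\phi$ preserves uniform boundedness. It is nonzero by Proposition~\ref{P:section}.

Choose uniformly bounded families $m^1_i,\dots,m_i^k$ with independent limits. We may assume that they and $W$ are defined on $(0,r]$, and that the first $k$ vectors of the frame of $M$ span $W$. Split coordinate vectors as $m[j]=(m'[j],m''[j])$, and split $B_i$ into blocks accordingly. The lower left block of $B_i$ tends to 0.

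We claim that
\[
\eps_i=\max_{1\le p\le k}\ \sup_{j\ge1}\big|(m_i^p)''[j]\big|_{I_j}
\]
tends to 0. If not, choose $p$ and indices $j_i$ at which these norms stay away from 0. Expand $m_i^p$ by \eqref{E:expand} with $l=j_i-1$. A suitable component is a section $m_i$ on $(0,r]$ with $|m_i''[1]|_{I_1}$ bounded away from 0. These components form a uniformly bounded family whose limit is not in $W$. This contradiction proves the claim.

\emph{The degree of $W$.} Let $b_i$ be the determinant of the upper left block of $B_i$. For almost all $i$ it is a unit with dominant monomial $c_it^\kappa$, where $\kappa$ is fixed and $(c_i)$ represents $c(W)$. By hypothesis, $d_i=-\log|c_i|\ge0$ for almost all $i$.

Let $w_j$ be the determinant of the vectors $(m_i^p)'[j]$; we omit $i$ from the notation. Below, $C_1,C_2,C_3$ are independent of $i$ and $j$, and $i$ lies in a suitable set of the ultrafilter. By \eqref{E:transition},
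\[
|w_j-\phi^j(b_i)w_{j+1}|_{s_{j+1}}\le C_1\eps_i\qquad(j\ge1).
\]
The family $w_1$ has a nonzero limit, so the function $g$ of \eqref{E:g} satisfies $|g|\le C_2$ on $I_1$. Suppose that $g$ is defined and convex on $[s_{j+1},s_1]$. To the left of $I_1$ it lies above the line through its values at $s_2$ and $s_1$. Hence
\begin{equation}\label{E:lower}
\log|w_j|_s\ge jd_i-C_3\ge-C_3\qquad(s\in I_j).
\end{equation}
For almost all $i$ we have $C_1\eps_i<e^{-C_3}$. Lemma~\ref{L:convex} then extends the convexity of $g$ to $I_{j+1}$. By induction, \eqref{E:lower} holds for all $j$. The $w_j$ are bounded above, so $d_i=0$. Thus $c(W)$ is a unit of $L^+$.

\emph{Conclusion.} If $k=n$, we conclude by \eqref{E:lower} and Proposition~\ref{P:lattice}. Otherwise, $W$ and $M/W$ are $L^+$-semistable of smaller rank. The diagonal blocks of $B_i$ define framed modules converging to them. By induction, almost all of these are \'etale of some fixed level $a$. Their \'etale bases give bases of $M_i$ on $I_a$ whose gluing matrices, on the circle $s_{a+1}$, are
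\[
\begin{pmatrix}F_i'&G_i'\\G_i''&F_i''\end{pmatrix}.
\]
Here $F_i'$ and $F_i''$ are invertible over $\calR^{\inte}$, and they and their inverses are uniformly bounded. Also $G_i'$ is uniformly bounded, and $G_i''\to0$. Multiplying the second group of basis vectors by a fixed small element of $K^*$ makes $G_i'$ as small as we wish, and preserves the other properties. Lemmas~\ref{L:perturb} and~\ref{L:level} now bound the level of almost all $M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:field}]
Let $M$ be semistable over $K$, and let $L$ be a large extension. Let $N\subseteq M_L$ be a nonzero submodule of slope $\lambda$. Applying Proposition~\ref{P:section} to a constant twist of $N$ gives a nonzero section $m$ of $M_L$ of growth at most $\lambda$. The coefficients of all the $m[j]$ lie in a closed $K$-subspace of $L$ of countable type. On that subspace there is a bounded $K$-linear functional which does not kill them all \cite[\S10]{Sch}. Applying it to the coefficients preserves \eqref{E:transition}, and gives a nonzero section of $M$ of growth at most $\lambda$. By Corollary~\ref{C:growth}(a), $\lambda\ge\mu(M)$. So $M_L$ is semistable. Every extension lies in a large one, so HN filtrations commute with field extension.

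Twist $M_L$ to have degree 0. Theorem~\ref{T:uniform}, for a principal ultrafilter, then gives an \'etale basis.

Conversely, suppose that a module over a large field has an \'etale basis. By Lemma~\ref{L:level}, $|m|_s$ is comparable to the norm of the coordinates of $m$ in that basis. For $m\ne0$ this is bounded away from 0 as $s\to0$, by convexity. So no nonzero section has negative growth, and Proposition~\ref{P:section} rules out submodules of negative slope.
\end{proof}

\begin{remark}
Here is how to recover \cite[Theorem~1.7.1]{Ked08}. Let $K$ be discretely valued and $M$ semistable. After replacing $\phi$ by a power and twisting over $K$, we may assume that $M_L$ has an \'etale basis. Applying functionals to it as above gives $n$ independent bounded sections of $M$. Nonzero bounded series over $K$ are units, so these sections form a basis. The bounded sections are then its span over the field of bounded series. The unit ball of the $\phi$-invariant norm $\limsup_{s\to0}|m|_s$ is an \'etale lattice over $K$.
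\end{remark}

\section{Passage to families}\label{S:families}

\subsection{Overview}

\begin{notation}\label{N:family}
From now on $\phi$ acts trivially on coefficients, and $M$ is a $\phi$-module on a reduced affinoid $X=\Sp A$. The statements still to be proved are local on $X$, so we assume that $M$ has a frame.

Given points $x_i\in|X|$, extensions $K_i$ of $\calH(x_i)$ and an ultrafilter, we write $L$ for the ultraproduct. Evaluation gives a map $A\to L$ which lies over $\lim x_i\in|X|$ and sends power-bounded elements into $L^+$. The modules $M_{K_i}$ converge to $M_L$.
\end{notation}

\begin{defn}
A \emph{$k$-chart} is an affinoid $Y$ over $X$ together with a unit $c\in\calO(Y)$, such that for each $y\in|Y|$ the module $M_y$ has a submodule of rank $k$ and degree at most $-\log|c(y)|$.
\end{defn}

The main point of this section is that every submodule of $M_L$ occurs in a chart (Proposition~\ref{P:chart}). A compactness argument then gives Theorem~\ref{T:variation}, and a study of the defining equations gives the filtration. The maximum modulus principle on charts shows that semistability at classical points implies $L^+$-semistability. Theorem~\ref{T:uniform} then bounds the level of all classical fibres at once, so that their \'etale bases can be parametrized by a single affinoid.

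\subsection{Submodules as graphs}

\begin{lemma}\label{L:extend}
Over a field, every submodule of a $\phi$-module on $(0,r]$ extends to $(0,r]$.
\end{lemma}
\begin{proof}
Suppose that $N$ is defined on $(0,r']$, and put $I=[r'/q,\min(qr',r)]$. Expand generators of $N$ on $I/q$ as $\sum_{b<q}t^b\phi(m_b)$. Let $N'$ be the saturated span of the $m_b$ on $I$. On $[r'/q,r']$, the equality $\phi^*N=N$ and the uniqueness in \eqref{E:expand} show that $N'=N$. So $N'$ extends $N$. On $I/q$ we have $N\subseteq\phi^*N'$, with equality because the ranks agree. Now repeat.
\end{proof}

\begin{lemma}\label{L:graph}
Let $\sigma/q\le\sigma'<\sigma<\sigma''\le q\sigma$ with $q\sigma''\le r_0$, and put $I=[\sigma,q\sigma]$. Let $G$ be a block matrix over $\calR_A^{[\sigma',\sigma'']}$ with invertible diagonal blocks. Let $\eps\in|K^*|$ satisfy
\begin{equation}\label{E:eps}
\eps\,|G_{12}|\max\{|G_{11}^{-1}|,|G_{22}^{-1}|\}<1,
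\end{equation}
the norms being taken on $[\sigma',\sigma'']$. For a matrix $\Xi$ over $\calR^I$, consider the equation
\begin{equation}\label{E:graph}
G_{21}+G_{22}\phi(\Xi)=\Xi\,(G_{11}+G_{12}\phi(\Xi))
\end{equation}
on the circle $\sigma$, which says that the graph of $\Xi$ is stable under $G\phi$.

For large $\nu$, let $Z$ be the polydisc over $X$ parametrizing matrices $\xi$ of Laurent polynomials with degrees in $[-\nu,\nu]$ and $|\xi|_I\le\eps$. Then there is a matrix $\Xi(\xi)$ over $\calR^I_{\calO(Z)}$, of norm at most $\eps$, whose truncation to these degrees is $\xi$, with the following property. Every solution of \eqref{E:graph} of norm at most $\eps$, over a complete field above a point of $|X|$, is the value of $\Xi(\xi)$ at its truncation.
\end{lemma}
\begin{proof}
On the ball $|\Xi|_I\le\eps$ define
\begin{align*}
\Phi^+(\Xi)&=(G_{21}+G_{22}\phi(\Xi))(G_{11}+G_{12}\phi(\Xi))^{-1},\\
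\Phi^-(\Xi)&=\psi\big((G_{22}-\Xi G_{12})^{-1}(\Xi G_{11}-G_{21})\big).
\end{align*}
By \eqref{E:eps}, these maps are bounded and Lipschitz. Their values are matrices on $[\sigma',\sigma]$ and on $[q\sigma,q\sigma'']$ respectively. A solution of \eqref{E:graph} has the same Laurent expansion as both $\Phi^+(\Xi)$ and $\Phi^-(\Xi)$.

Keeping the terms of degree greater than $\nu$ maps $\calR^{[\sigma',\sigma]}$ to $\calR^I$, with norm at most $e^{-\nu(\sigma-\sigma')}$. Keeping the terms of degree less than $-\nu$ maps $\calR^{[q\sigma,q\sigma'']}$ to $\calR^I$, with norm at most $e^{-\nu q(\sigma''-\sigma)}$. Hence for large $\nu$ the map
\[
\Xi\longmapsto\xi+\Phi^+(\Xi)_{>\nu}+\Phi^-(\Xi)_{<-\nu}
\]
is a contraction of the ball, over $\calO(Z)$ and over each field above it. Take $\Xi(\xi)$ to be its fixed point.
\end{proof}

\subsection{Construction of charts}

\begin{defn}
Over a field above $X$, a \emph{$k$-solution} on a closed interval $I\subseteq[s_3,s_0]$ meeting $I/q$ is a pair $(v,\alpha)$ with
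\[
(\wedge^kB)\,\phi(v)=\alpha v\quad\text{on }I\cap I/q.
\]
Here $v\in\wedge^k(\calR^I)^n$ is nonzero and satisfies the Pl\"ucker relations, and $\alpha$ is a unit on $I\cap I/q$. Fix a closed interval $I^*\subset(s_3,s_0)$ containing $I_1$ in its interior.
\end{defn}

By Lemma~\ref{L:extend}, a submodule $N$ of rank $k$ gives a $k$-solution in which $v$ generates $\det N$ and $\lc(\alpha)=c(N)$. Conversely, a $k$-solution is a nonzero morphism to $\wedge^kM$ from the module of rank 1 defined by $\alpha$. The saturation of its image is $\det N$ for a submodule $N$ of rank $k$. By Corollary~\ref{C:growth}(b), $\deg N\le-\log|\lc(\alpha)|$, with equality only if $v$ generates $\det N$.

\begin{lemma}\label{L:compact}
In Notation~\ref{N:family}, let $N_i\subseteq M_{K_i}$ be submodules of rank $k$ whose degrees are bounded above. Then they are represented by $k$-solutions which converge on $I^*$ to a $k$-solution over $L$.
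\end{lemma}
\begin{proof}
Take a generator $v_i$ of $\det N_i$ on $[s_3,s_0]$. Multiplying it by a monomial, we arrange that the dominant exponent of $\alpha_i$ lies in $[0,q)$ and that $h(s)=\log|v_i|_s$ satisfies $h(s_1)=O(1)$. With $d_i=\deg N_i$, the equation gives
\[
h(qs)-h(s)=-d_i+O(1)\qquad(s_3\le s\le s_1).
\]
By convexity $h(s_1)-h(s_2)\le(h(s_0)-h(s_1))/q$, so $d_i$ is also bounded below. Hence $v_i$ and $\alpha_i^{\pm1}$ are uniformly bounded, and they converge on interior intervals. The limit of $v_i$ is nonzero because $h(s_1)=O(1)$.
\end{proof}

To spread out data from $L$, we use the following affinoids. For $z\in L^d$, a \emph{box} about $z$ is a Weierstrass domain
\[
Z=\{|g_1|\le1,\dots,|g_p|\le1\}\subset X\times\mathbb{A}^d,
\]
where the $g_j$ are polynomials over $A$ with $|g_j(z)|<1$, and include a nonzero scalar multiple of each coordinate. A box is a reduced affinoid. If $(z_i)$ represents $z$, then $(x_i,z_i)\in Z(K_i)$ for almost all $i$.

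If $Y\subseteq Z$ is a closed subspace through $z$, then evaluation at $z$ sends the power-bounded elements of $\calO(Y)$ into $L^+$. Indeed, they are integral over the closed subring generated by the unit ball of $K$, affinoid generators of $A$, and the $g_j$ \cite[6.3.4]{BGR}. These generators land in $L^+$, which is closed and integrally closed.

For $h\in\calR_{\calO(Z)}^I$, a strict upper bound on $|h(z)|_I$ holds on a smaller box, since only finitely many coefficients matter. A matrix which is invertible at $z$ becomes invertible on a box with more coordinates: adjoin the coefficients of a Laurent polynomial approximating its inverse, and shrink.

\begin{prop}\label{P:chart}
Let $(v,\alpha)$ be a $k$-solution on $I^*$ over $L$. There is a $k$-chart $(Y,c)$ with the following properties.
\begin{enumerate}
\item[(a)] If $|c|\le1$ at all classical points of $Y$, then $\lc(\alpha)\in L^+$.
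\item[(b)] If $(v,\alpha)$ is the limit of $k$-solutions $(v_i,\alpha_i)$, then for almost all $i$ there is a point $y_i\in|Y|$ over $x_i$ with $|c(y_i)|=|\lc(\alpha_i)|$.
\end{enumerate}
\end{prop}
\begin{proof}
Order the coordinates so that $v=(v_1,v'')$ with $v_1\ne0$. Choose $\sigma$ near $s_2$ such that $v_1$ has no zeros on the circles $\sigma$ and $q\sigma$, and put $I=[\sigma,q\sigma]$. On a slightly larger interval, $v_1$ is a unit times a monic polynomial $Q$ with zeros in the interior of $I$. Dividing $v$ by the unit, we may assume that $v_1=Q$. This multiplies $\lc(\alpha)$ by a principal unit.

In the situation of (b) we do the same for $v_i$. For almost all $i$, its first coordinate has the same number of zeros, all in the interior of $I$. The polynomials $Q_i$, the units and their inverses are uniformly bounded. By uniqueness of the factorization they converge to those for $v$. So we still have $v_i\to v$ on a neighbourhood of $I$.

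For a vector $Q'$, put
\[
U=\begin{pmatrix}Q&0\\Q'&1\end{pmatrix},\qquad G=U^{-1}(\wedge^kB)\,\phi(U).
\]
The matrix $G$ is invertible on a small interval $[\sigma',\sigma'']$ about $\sigma$. For $Q'=v''$ it is block upper triangular, so its diagonal blocks are invertible. Choose $\eps$ satisfying \eqref{E:eps} for this matrix. Now take for $Q'$ a vector of Laurent polynomials so close to $v''$ that the blocks remain invertible, \eqref{E:eps} persists, and $|v''-Q'|_I<\eps$.

Use the coefficients of $Q$ and $Q'$ as coordinates. On a suitable box, $G$ is defined and satisfies the hypotheses of Lemma~\ref{L:graph}, and $G_{11}$ has a dominant monomial $ct^\kappa$ with $c$ a unit. Let $Z$ be the polydisc over this box given by the lemma. Let $Y\subseteq Z$ be defined by the coefficients of \eqref{E:graph} for $\Xi(\xi)$, and by those of the Pl\"ucker relations for
\[
U\begin{pmatrix}1\\ \Xi(\xi)\end{pmatrix}=\begin{pmatrix}Q\\Q'+\Xi(\xi)\end{pmatrix}.
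\]
At each point of $Y$, this vector and the unit $G_{11}+G_{12}\phi(\Xi(\xi))$ form a $k$-solution on $I$. By \eqref{E:eps}, the dominant coefficient of this unit is $c$ times a principal unit. So $(Y,c)$ is a $k$-chart.

The solution $\Xi=v''-Q'$ gives an $L$-point of $Y$. As its norm is less than $\eps$, the polydisc $Z$ is itself a box about this point. Under the hypothesis of (a), $c$ is power-bounded, so its value lies in $L^+$. This proves (a).

For (b), choose Laurent polynomials $Q_i'$ representing $Q'$. For almost all $i$, the vector $v_i''-Q_i'$ is a solution of \eqref{E:graph} of norm less than $\eps$, at a point of the box over $x_i$. It gives the point $y_i$.
\end{proof}

\subsection{Variation of the polygon}\label{SS:variation}

\begin{proof}[Proof of Theorem~\ref{T:variation}]
If a point $y$ of a $k$-chart lies over $x$, then $-\log|c(y)|\ge P_k(M_x)$ by Theorem~\ref{T:field}. Call the chart \emph{sharp at $x$} if equality holds for some such $y$. We claim that a single $k$-chart $(Y_k,c_k)$ is sharp at every $x$ for which $k$ is a vertex. For $k=0$ take $(X,1)$.

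Suppose that the claim fails for some $k>0$. A finite disjoint union of charts is a chart. So for each finite set $i$ of isomorphism classes of $k$-charts, there is a point $x_i$ at which $k$ is a vertex and no member of $i$ is sharp. Choose an ultrafilter such that every chart belongs to almost all $i$. The HN steps of rank $k$ at the $x_i$ have degrees at most $k\mu(M_{x_i})$, which is bounded. Lemma~\ref{L:compact} and Proposition~\ref{P:chart}(b) give a chart which is sharp at almost all $x_i$. This is a contradiction.

Now let $Y$ be the disjoint union of the $Y_{k'}\times_XY_{k''}$ over all $k'\le k\le k''$ with $k'<k''$. On each piece put
\[
c=c_{k'}^{\,n!(k''-k)/(k''-k')}\;c_{k''}^{\,n!(k-k')/(k''-k')}.
\]
By convexity of the polygon, $-\log|c(y)|\ge n!\,P_k(M_x)$ for every $y$ over $x$. Equality is attained on a piece for which $k'$ and $k''$ are consecutive vertices at $x$.

The sets $\{P_k\le\lambda\}$ are thus images of compact sets, so they are closed. The last assertion is the maximum modulus principle for $c$.
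\end{proof}

\subsection{Construction of the filtration}

\begin{prop}\label{P:step}
Suppose that $k$ is a vertex at every $x\in|X|$, and that $P_k(M_x)$ is continuous. Then $M$ has a submodule whose fibre at each $x$ is the HN step $N_x$ of rank $k$.
\end{prop}
\begin{proof}
Such submodules are unique, so it suffices to construct one on an affinoid neighbourhood of a given $x\in|X|$. We shrink $X$ around $x$ as needed.

Approximate a frame of $M_x$ adapted to $N_x$ by a frame of $M$. We may then apply Lemma~\ref{L:graph} to $G=B$, with $(\sigma',\sigma,\sigma'')=(s_3,s_2,s_1)$, and assume that $N_x$ is the graph of a matrix $\Xi_x$ of norm less than $\eps$ on $I_1$. Let $\xi_x$ be its truncation. The coefficients of \eqref{E:graph} for $\Xi(\xi)$ are analytic equations on the polydisc $Z$, satisfied at $\xi_x$.

Suppose that their derivatives vanish along a tangent vector to the fibre of $Z$ at $\xi_x$. The corresponding derivative $\Delta$ of $\Xi(\xi)$ satisfies
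\[
(B_{22}-\Xi_xB_{12})\,\phi(\Delta)=\Delta\,(B_{11}+B_{12}\phi(\Xi_x)).
\]
So $\Delta$ defines a morphism $N_x\to M_x/N_x$, and must vanish. The tangent vector is the truncation of $\Delta$, so it vanishes too. We can therefore select a square subsystem of the equations with invertible Jacobian at $\xi_x$. Approximate $\xi_x$ and the inverse Jacobian by functions near $x$, and apply Newton's method. This gives a section $\xi:X\to Z$ through $\xi_x$ and a number $0<\eps'\le\eps$ such that, at every $x'\in|X|$, the point $\xi(x')$ is the only solution of the subsystem within distance $\eps'$ of $\xi(x')$. Let $\Xi_0$ be the pullback of $\Xi(\xi)$ along this section.

We claim that for $x'$ near $x$, the submodule $N_{x'}$ is the graph of a matrix $\Xi_{x'}$ with
\[
|\Xi_{x'}-\Xi_0(x')|_{I_1}<\eps'.
\]
Otherwise, choose points $x_i$ at which this fails, converging to $x$ along an ultrafilter. By Lemma~\ref{L:compact}, the $N_{x_i}$ give $k$-solutions $(v_i,\alpha_i)$ with a limit $(v,\alpha)$. Continuity of $P_k$ gives $-\log|\lc(\alpha)|=P_k(M_x)=P_k(M_L)$. Since $k$ is a vertex, $v$ generates $\det(N_x\otimes L)$. Its first Pl\"ucker coordinate is therefore a unit on $I_1$, and the same holds for almost all $v_i$. Taking ratios of coordinates shows that $N_{x_i}$ is a graph and that $\Xi_{x_i}\to\Xi_x$. We also have $\Xi_0(x_i)\to\Xi_x$, a contradiction.

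By Lemma~\ref{L:graph} and the uniqueness of $\xi(x')$, the claim implies that $\Xi_{x'}=\Xi_0(x')$ for all $x'$ near $x$. Since $X$ is reduced, $\Xi_0$ satisfies \eqref{E:graph} on a neighbourhood of $x$. Its graph is the required submodule.
\end{proof}

\subsection{Construction of the lattices}\label{SS:lattices}

We first reduce to degree 0. On each connected component of $X$, the unit $\det B$ has a dominant monomial $c_0t^\kappa$ with $c_0$ a unit. If $n\ne0$ in $K$, adjoin a root $c$ of $T^n-c_0$. Otherwise adjoin a root of $T^n-\pi T-c_0$, with $\pi\in K^*$ small. In both cases we get a finite \'etale cover on which $|c|^n=|c_0|$. Passing to this cover and twisting, we assume until further notice that all fibres of $M$ have degree 0.

\begin{prop}\label{P:bounded level}
If all classical fibres are semistable, there is an integer $a$ such that each of them becomes \'etale of level $a$ over some field extension.
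\end{prop}
\begin{proof}
Otherwise, for each positive integer $i$ choose a classical point $x_i$ which fails for $a=i$, and a large extension $K_i$ of its residue field. Take a nonprincipal ultrafilter. Then $c(M_L)$ is a unit of $L^+$.

Let $N\subseteq M_L$ be a nonzero submodule, and let $(Y,c)$ be the chart given by Proposition~\ref{P:chart}. At a classical point $y$ of $Y$, the module $M_y$ is semistable of degree 0, by Theorem~\ref{T:field}. So $|c(y)|\le1$, and part (a) of that proposition gives $c(N)\in L^+$. Thus $M_L$ is $L^+$-semistable, and Theorem~\ref{T:uniform} contradicts the choice of the $x_i$.
\end{proof}

\begin{prop}\label{P:parameter}
For each $a$ there is an affinoid $Y_a\subset X\times\mathbb{A}^d$, defined by finitely many polynomial inequalities $|g_j|\le1$, on which $M$ has an \'etale basis. Its image contains every classical point whose fibre becomes \'etale of level $a$ over some extension.
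\end{prop}
\begin{proof}
Put $\sigma=s_{a+2}$ and $I=[\sigma,q\sigma]$. Choose $C,\eps\in|K^*|$ with $C\ge a^2\beta^2$, $\eps<1$ and $C\eps\le\eps_0(q,\sigma,C)$. For an integer $\nu$, let $Y_a$ parametrize $n\times n$ matrices $U,U',F,F'$ of Laurent polynomials with degrees in $[-\nu,\nu]$, subject to
\begin{gather*}
|U|_I,\ |U'|_I,\ |F|_\sigma,\ |F'|_\sigma\le C,\qquad |F|_0,\ |F'|_0\le1,\\
|UU'-1|_I\le\eps,\qquad|FF'-1|_\sigma\le\eps,\qquad|\phi^a(B)\phi(U)-UF|_\sigma\le\eps .
\end{gather*}
The first line defines a polydisc over $X$. The second imposes polynomial inequalities, all but finitely many of which hold automatically on that polydisc.

On $Y_a$ the matrix $U$ is invertible, with $|U^{-1}|_I\le C$. By convexity $|FF'-1|_s<1$ for $0<s\le\sigma$. So $F$ is invertible on $(0,\sigma]$, with $|F^{-1}|_0\le1$ and $|F^{-1}|_\sigma\le C$. The gluing matrix of the basis $\phi^a(\be)U$ is within $C\eps$ of $F$. Lemma~\ref{L:perturb} gives an \'etale basis on $Y_a$.

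Now take an \'etale basis of level $a$ of an extension of a fibre. Its coordinate matrix $U[a]$ and the inverse of that matrix are bounded by $C$ on $[s_{a+3},s_a]$. Its Frobenius matrix and the inverse of that matrix are bounded by $C$ on $(0,s_{a+1}]$. These intervals contain $I$ and $\sigma$, respectively, in their interiors. So truncating the four matrices gives a point of $Y_a$, provided that $\nu$ is large enough, independently of the fibre. A nonempty fibre of $Y_a$ over a classical point contains a classical point.
\end{proof}

\begin{lemma}\label{L:sections}
Let $Y\subset X\times\mathbb{A}^d$ be an affinoid defined by finitely many polynomial inequalities $|g_j|\le1$, whose image contains all classical points. Then some surjective \'etale morphism of affinoids $X'\to X$ factors through $Y$.
\end{lemma}
\begin{proof}
Pass to adic spaces. The morphism $Y\to X$ is smooth, so its image is open \cite[\S1.7]{Hub96}. The image is also quasi-compact. Its complement is thus a constructible set without classical points, and so is empty \cite[\S4]{Hub93}.

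Let $x$ be any adic point, with valued residue field $k(x)$. The inequalities have a solution in a valued extension of $k(x)$. The theory of algebraically closed nontrivially valued fields is model complete \cite{Rob}, so they have a solution in an algebraic closure. The set of solutions is open and the separable closure is dense. Hence there is a solution in a finite separable extension of $k(x)$.

Lift this extension to a finite \'etale cover of an affinoid open set containing $x$, and lift the solution to functions on that cover. The locus where the inequalities hold is an affinoid which is \'etale over $X$, maps to $Y$, and has $x$ in its image. \'Etale maps are open and $X$ is quasi-compact, so finitely many of these affinoids cover $X$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:main}]
Suppose that all classical fibres are semistable. By Propositions~\ref{P:bounded level} and~\ref{P:parameter}, some $Y_a\to X$ is surjective on classical points. Lemma~\ref{L:sections} gives an \'etale basis on an \'etale cover. Undoing the twist gives a pure basis. This proves (a).

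For (d), drop the assumption on the degree, and construct the $Y_a$ over the finite \'etale cover used for twisting. Let $X_a$ be the image of $Y_a$ in $X$. The morphism is flat, so $X_a$ is a finite union of affinoid subdomains \cite[Corollary~5.11]{BL}. All its points have semistable fibre. Suppose that a morphism from an affinoid $Z$ lands in the semistable locus. Applying Proposition~\ref{P:bounded level} to the pullback of the cover to $Z_{\mathrm{red}}$ shows that it lands in a single $X_a$. Taking $Z$ to be a point, we see that the $X_a$ exhaust the semistable locus. The statement for general $Z$ is then the defining condition for this locus to be admissible open \cite[9.1.4]{BGR}.
\end{proof}

\end{document}
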